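\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\p{\partial}
\def\RR{\mathbb R}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\cV{\mathcal V}
\def\fm{\mathfrak m}
\def\tO{\widetilde\Omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{An inverse Stefan problem without unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inverse problem for the two-phase Stefan problem in an unknown body of dimension $n\ge2$. Heat flux is applied and temperature is measured on an arbitrary boundary patch, for an arbitrarily short time. We show that these data determine the Lipschitz domain, the anisotropic conductivity, the heat capacity, the latent heat and the melting temperature, up to a bi-Lipschitz change of variables, among all bounded measurable media. The only regularity assumption on the coefficients is that one of the two conductivities being compared is close in $L^\infty$ to a piecewise continuous one. Unique continuation fails in this class when $n\ge3$, and the proof uses the phase transition in its place.
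\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Free boundary problems describe media that change state across an interface whose position is itself unknown. The classical example is the Stefan problem for melting and freezing. After an integration in time it becomes a variational inequality, which in the one-phase case is a parabolic obstacle problem \cite{Duvaut}.

C\^arstea, Lassas, Lu, Oksanen and Zhao \cite{CLLOZ} recently proved that boundary measurements determine a strictly superharmonic obstacle and, in the parabolic case, a smooth scalar coefficient as well. They recover the coefficient by linear theory, from measurements in which no free boundary is present, and then recover the obstacle by unique continuation. Such an argument is confined to media for which the linear inverse problem can be solved. We show that in the two-phase problem the phase transition determines the medium itself, in a class of media for which unique continuation is false.

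\subsection{Two-phase Stefan problem}
A \emph{medium} is a tuple $\fm=(\Omega,A,\rho,\ell,\varphi)$. Here $\Omega\subset\RR^n$, $n\ge2$, is a bounded connected Lipschitz domain. The conductivity $A$, a symmetric matrix, and the heat capacity $\rho$ are measurable and satisfy
\begin{equation}\label{eq:bounds}
C_0^{-1}I\le A\le C_0I,\qquad C_0^{-1}\le\rho\le C_0
\end{equation}
for some $C_0\geq1$. The latent heat $\ell\in L^\infty(\Omega)$ has a positive lower bound. The melting temperature $\varphi\in L^\infty(\Omega)$ plays the role of the obstacle. The body is initially liquid at a constant temperature, which we normalize to zero, so that $\varphi\le0$.

Let $\Gamma\subset\p\Omega$ be nonempty and open, let $T>0$, and extend a heat flux $F\in L^2((0,T)\times\Gamma)$ by zero to the rest of the boundary. The temperature $u$ and the solid fraction $\chi\in[0,1]$ solve
\begin{equation}\label{eq:stefan}
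\begin{cases}
\p_t(\rho u-\ell\chi)=\operatorname{div}(A\nabla u)&\text{in }(0,T)\times\Omega,\\
\chi=1\text{ where }u<\varphi,\quad \chi=0\text{ where }u>\varphi,\\
A\nabla u\cdot\nu=F&\text{on }(0,T)\times\p\Omega,\\
(\rho u-\ell\chi)|_{t=0}=0.
\end{cases}
\end{equation}
Following \cite{Duvaut}, we understand \eqref{eq:stefan} in terms of $w(t)=\int_0^tu\,ds$. We require that $u\in L^2((0,T)\times\Omega)$ and $w\in L^2(0,T;H^1(\Omega))$, that the second line of \eqref{eq:stefan} holds a.e., and that for a.e.\ $t$ and all $v\in H^1(\Omega)$,
\begin{equation}\label{eq:weak}
\int_\Omega(\rho\,\p_tw-\ell\chi)v+A\nabla w\cdot\nabla v\,dx=\int_0^t\!\!\int_\Gamma Fv\,dS\,ds .
\end{equation}
There is a unique solution, see Lemma \ref{lem:forward}. The local Neumann-to-Dirichlet map is
\[
\Lambda_\fm F=u|_{(0,T)\times\Gamma}:=\p_t\big(w|_{(0,T)\times\Gamma}\big).
\]

\medskip
\noindent\textbf{Inverse Stefan problem.} \emph{Does $\Lambda_\fm$ determine the medium $\fm$?}
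\medskip

Two media \emph{share the patch} $\Gamma$ if, for some open ball $B$, we have $\Omega_1\cap B=\Omega_2\cap B$ and $\Gamma=\p\Omega_1\cap B$. A change of variables in \eqref{eq:weak} shows that $\Lambda_{\fm_1}=\Lambda_{\fm_2}$ whenever there is a bi-Lipschitz bijection $\pi:\overline\Omega_2\to\overline\Omega_1$, equal to the identity on $\Gamma$, such that
\begin{equation}\label{eq:gauge}
A_1\circ\pi=\frac{D\pi\,A_2\,D\pi^{T}}{|\det D\pi|},\quad
\rho_1\circ\pi=\frac{\rho_2}{|\det D\pi|},\quad
\ell_1\circ\pi=\frac{\ell_2}{|\det D\pi|},\quad
\varphi_1\circ\pi=\varphi_2
\end{equation}
almost everywhere. We call a function on $\Omega$ \emph{piecewise continuous} if it is uniformly continuous on each of finitely many disjoint Lipschitz subdomains whose closures cover $\overline\Omega$. These subdomains are not assumed to be known.

\begin{theorem}\label{thm:main}
For $n\ge2$ and $C_0\ge1$ there is $\varepsilon_0=\varepsilon_0(n,C_0)>0$ with the following property. Let $T>0$, and let $\fm_1,\fm_2$ be media sharing a patch $\Gamma$. Suppose that $A_1,\rho_1$ satisfy \eqref{eq:bounds} with the constant $C_0$, and that
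\[
\|A_1-A^c\|_{L^\infty(\Omega_1)}\le\varepsilon_0
\]
for some piecewise continuous matrix function $A^c$. If $\Lambda_{\fm_1}=\Lambda_{\fm_2}$, then there is a bi-Lipschitz bijection $\pi:\overline\Omega_2\to\overline\Omega_1$ satisfying $\pi|_\Gamma=\mathrm{id}$ and \eqref{eq:gauge}.
\end{theorem}

No regularity is required of $A_2$, $\rho_i$, $\ell_i$ or $\varphi_i$, and no superharmonicity of $\varphi_i$. For isotropic media the change of variables disappears.

\begin{corollary}\label{cor:iso}
If, in Theorem \ref{thm:main}, $A_1$ and $A_2$ are scalar functions times the identity matrix, then $\fm_1=\fm_2$.
\end{corollary}

The main difficulty is that, without unique continuation, the linear heat equation need not be approximately controllable from the boundary. We do not even know whether the temperatures it can reach separate points.

The proof goes as follows. Since $\chi$ is bounded, violent but brief boundary controls have a negligible nonlinear effect. This allows us to freeze the body briefly wherever a chosen reachable temperature lies below $\varphi$. The latent heat released by one such pulse diffuses and alters the sets frozen by later pulses. One-sided derivatives in the durations of the pulses then determine an algebra of functions that is invariant under the heat flow, so the two media have a common quotient. Finally, a blow-up argument shows that the first medium has no nontrivial quotient that is trivial on $\Gamma$, and a topological argument shows the same for the second.

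\subsection{Measurable conductivities}
The common quotient exists for any two media with equal data, see Theorem \ref{thm:transfer}. It also yields uniqueness for arbitrary bounded measurable scalar conductivities when the heat capacity is a power of the conductivity.

\begin{theorem}\label{thm:scalar}
Let $\alpha\ge1$, $\Omega_1=\Omega_2=\Omega$ and $\Gamma=\p\Omega$. Let $A_i=\gamma_iI$ and $\rho_i=\gamma_i^\alpha$, where $\gamma_1,\gamma_2\in L^\infty(\Omega)$ have positive lower bounds. If $\Lambda_{\fm_1}=\Lambda_{\fm_2}$, then $\gamma_1=\gamma_2$, $\ell_1=\ell_2$ and $\varphi_1=\varphi_2$.
\end{theorem}

For $n\geq3$, the exponent $\alpha=n/(n-2)$ gives the Stefan problem for the Laplace--Beltrami operator of an arbitrary bounded measurable conformally Euclidean metric.

We do not know whether Theorem \ref{thm:main} holds when both conductivities are merely measurable. The proof uses large fluxes of both signs, and it uses that $A$ and $\rho$ are the same in the two phases. It does not apply to the one-phase problem of \cite{CLLOZ}.

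\subsection{Literature review}
Much of the literature on inverse Stefan problems concerns one space dimension or data on the moving interface, see \cite{Goldman} and the recent paper \cite{Nauryz}. Inverse problems for variational inequalities with boundary or exterior data are studied in \cite{CLLOZ,Zhao,UZ}. We refer to \cite{Ren} for a survey of inverse problems for nonlinear equations.

For the linear heat equation, regular coefficients are determined by a reduction to spectral or wave data \cite{CK,KKLM}. In the anisotropic case one then applies the boundary control method \cite{BK}, which rests on Tataru's unique continuation theorem \cite{Tataru}. The regularity of the metric was lowered to the Zygmund class $C^2_*$ in \cite{AKKLT}. For the related interior problem, Honda and Lu \cite{HL} treat Lipschitz metrics under a synthetic lower bound on the Ricci curvature. Lipschitz regularity is the natural limit of these methods. For $n\ge3$, unique continuation fails for H\"older continuous coefficients \cite{Plis,Miller}, and there can even be compactly supported eigenfunctions \cite{Filonov}. Theorem \ref{thm:main} covers all such coefficients.

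In the stationary problem, planar measurable anisotropic conductivities are determined up to a change of variables \cite{ALP}, and uniqueness for smooth metrics in dimensions $n\ge3$ was recently announced in \cite{OAI1}. On the other hand, uniqueness fails for H\"older metrics with partial Dirichlet data \cite{DKN}, and \cite{OAI2} gives two bounded measurable scalar conductivities in three dimensions with the same full boundary data. Theorem \ref{thm:scalar} shows that a phase transition distinguishes any such pair, for the heat capacities considered there.

Several of our tools have antecedents. The use of a nonlinearity through repeated differentiation is the higher order linearization method of \cite{KLU,FO,LLLS}, and differentiation in the durations of control pulses is familiar from realization theory \cite{Sussmann}. Points are identified by the values of solutions in the Poisson embedding \cite{LLS}. The passage from sums over trees to a common quotient parallels the theory of fractional isomorphism of graphons \cite{GR}. The triviality of the quotient is an analytic counterpart of Newman's theorem \cite{Newman}.

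\medskip
\noindent{\bf Outline of the paper.}
In Section \ref{sec:pulse} we reduce the measurements to a problem driven by interior pulses and linearize it. In Section \ref{sec:measurable} we construct the common quotient and prove Theorem \ref{thm:scalar}. Section \ref{sec:rigidity} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:iso}.

\section{A Pulsed Problem for the Solid Fraction}\label{sec:pulse}

\subsection{Preliminaries}
For a given medium, write
\[
dm=\rho\,dx,\qquad H=L^2(\Omega,m),\qquad\lambda=\ell/\rho,\qquad
\cE(f,h)=\int_\Omega A\nabla f\cdot\nabla h\,dx .
\]
Let $S\ge0$ be the self-adjoint operator in $H$ associated with the form $\cE$ on $H^1(\Omega)$, and set
\[
P_t=e^{-tS},\qquad Q_t=SP_t.
\]
We use the following standard facts, see \cite[Chapters 1 and 2]{Davies}. The operators $P_t$ preserve constants and integrals with respect to $m$. For $t>0$, both $P_t$ and $Q_t$ map $H$ boundedly to $H^1(\Omega)\cap L^\infty(\Omega)$ and depend real analytically on $t$. As $t\to\infty$, $P_tf$ converges exponentially in this space to the mean value of $f$.

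Let $V^F$ be the solution of the linear heat equation with flux $F$ and zero initial value. It is continuous in $H$, locally square integrable in $H^1(\Omega)$, and
\begin{equation}\label{eq:duality}
\langle V^F(t),f\rangle_H=\int_0^t\!\!\int_\Gamma F(s)\,P_{t-s}f\,dS\,ds,\qquad f\in H.
\end{equation}
For $g\in L^2(0,T;H)$, the solution of $y'+Sy=g$, $y(0)=0$, belongs to $C([0,T];H^1(\Omega))$ and satisfies
\begin{equation}\label{eq:maxreg}
\|y'\|^2_{L^2(0,T;H)}+\|Sy\|^2_{L^2(0,T;H)}+\cE(y(T),y(T))=\|g\|^2_{L^2(0,T;H)} .
\end{equation}

Write $w=\int_0^tV^F\,ds+y$, so that $u=V^F+y'$. Then \eqref{eq:weak} says that $y'+Sy=g$ with $g=\lambda\chi$. With $a=\varphi-V^F$, the conditions on $\chi$ become
\begin{equation}\label{eq:graph}
0\le g\le\lambda,\qquad g=\lambda\text{ where }y'<a,\qquad g=0\text{ where }y'>a .
\end{equation}
Define $\Pi(s)=\min\{\max\{s,0\},\lambda(x)\}$. Then \eqref{eq:graph} is equivalent to $g=\Pi(a-y'+g)$, and the Stefan problem takes the form
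\begin{equation}\label{eq:input}
y'+Sy=\Pi(a+Sy),\qquad y(0)=0 .
\end{equation}
We consider \eqref{eq:input} for any measurable \emph{input} $a:(0,T)\times\Omega\to[-\infty,\infty)$, with $\Pi(-\infty)=0$.

\begin{lemma}\label{lem:forward}
Problem \eqref{eq:input} has a unique solution, which is bounded in $C([0,T];H^1(\Omega))$ independently of $a$. If $y,\tilde y$ are the solutions for $a,\tilde a$ and $z=y-\tilde y$, then for $0<t\le T$,
\begin{equation}\label{eq:stability}
\int_0^t\|z'\|_H^2\,ds+\tfrac12\cE(z(t),z(t))\le\int_0^t\!\!\int_\Omega\lambda\min\{|a-\tilde a|,|z'|\}\,dm\,ds,
\end{equation}
where $|a-\tilde a|=0$ wherever $a=\tilde a$. If real-valued inputs $a_N$ converge in measure to $a$, as functions with values in $[-\infty,\infty)$, then their solutions converge to $y$ in $C([0,T];H^1(\Omega))$.
\end{lemma}

\begin{proof}
By \eqref{eq:maxreg}, the map $g\mapsto\Pi(a+Sy)$, where $y'+Sy=g$, is nonexpansive on the bounded closed convex set $\{0\le g\le\lambda\}\subset L^2(0,T;H)$. Such a map has a fixed point by Browder's theorem \cite{Browder}. The uniform bound also follows from \eqref{eq:maxreg}.

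At a point where $g>\tilde g$, the conditions \eqref{eq:graph} give $y'\le a$ and $\tilde y'\ge\tilde a$, so $z'\le a-\tilde a$. Together with the symmetric case, this shows that
\[
(g-\tilde g)z'\le\lambda\min\{|a-\tilde a|,|z'|\}.
\]
Integrating and using $g-\tilde g=z'+Sz$ gives \eqref{eq:stability}, and hence uniqueness.

Since $z'$ is uniformly bounded in $L^2$, the right-hand side of \eqref{eq:stability} tends to zero when $a-\tilde a$ tends to zero in measure. For the last claim, let $\tilde a_N=a$ where $a>-\infty$, and $\tilde a_N=\min\{a_N,-Sy\}$ elsewhere. Then $y$ is the solution for $\tilde a_N$, and $a_N-\tilde a_N\to0$ in measure.
\end{proof}

\subsection{Reduction to interior inputs}
From now on, $\fm_1$ and $\fm_2$ share the patch $\Gamma$ and $\Lambda_{\fm_1}=\Lambda_{\fm_2}$. A \emph{pair} is an element of $H_1\times H_2$. When a pair occurs in a formula for one medium, it stands for the component belonging to that medium. We say that a quantity \emph{agrees} if it is the same for the two media.

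Let $\cR\subset H_1\times H_2$ be the closed span of the pairs $(V_1^F(t),V_2^F(t))$, where $t>0$ and $F\in L^2((0,t)\times\Gamma)$. This space is invariant under $P_t$. Therefore the set $\cR_\infty$ of its bounded elements is dense in it.

\begin{lemma}\label{lem:linear}
The traces of $V^F$ on $(0,T)\times\Gamma$ agree, $m_1(\Omega_1)=m_2(\Omega_2)$, and $(1,1)\in\cR$. For each $\tau>0$, the pairs $(V_1^F(\tau),V_2^F(\tau))$ are dense in $\cR$.
\end{lemma}

\begin{proof}
For the flux $NF$ we have $w=N\int_0^tV^F\,ds+O(1)$ in $C([0,T];H^1(\Omega))$. Letting $N\to\infty$ proves the first claim.

Take $F$ supported in $0<t<T/2$ with total integral $1$. The traces of $V^F(t)=P_{t-T/2}V^F(T/2)$ on $\Gamma$ agree for $T/2<t<T$, and by analyticity for all $t>T/2$. Since $V^F(t)\to1/m(\Omega)$ as $t\to\infty$, the next two claims follow.

Finally, suppose that $(f_1,f_2)$ is orthogonal to all the pairs reached at time $\tau$. By \eqref{eq:duality}, $P^1_sf_1+P^2_sf_2=0$ on $\Gamma$ for $0<s<\tau$. This extends to all $s>0$ by analyticity, so $(f_1,f_2)\perp\cR$.
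\end{proof}

\begin{proposition}\label{prop:interior}
Let $r$ be a step function on $(0,T)$ with values in $\cR\cup\{+\infty\}$, and suppose that $r=+\infty$ on $(t_*,T)$ for some $t_*<T$. Let $y$ solve \eqref{eq:input} with $a=\varphi-r$. Then $\int_\Omega y(t_*)\,dm$ agrees.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:linear}, the traces of $y$ on $(0,T)\times\Gamma$ agree for every input $a=\varphi-V^F$.

Let $r$ first be any step function with values in $\cR$. Divide $(0,T)$ into intervals of length at most $1/N$ on which $r$ is constant. We construct a flux $F_N$ on one interval after another. The pair $V^{F_N}(t)$ always lies in $\cR$. By Lemma \ref{lem:linear}, we can therefore use the first fraction $1/N$ of each interval to bring it within distance $1/N$ of $r$. On the rest of the interval we set $F_N=0$, and there its distance from $r$ is at most
\[
N^{-1}+\sup_{s\le1/N}\|P_sr-r\|.
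\]
Thus $V^{F_N}\to r$ in measure, in both media. By Lemma \ref{lem:forward}, the traces of $y$ agree for the input $\varphi-r$. Approximating $+\infty$ by $(N,N)\in\cR$ extends this to the step functions in the statement.

For $t_*<t<T$ we have $y(t)=P_{t-t_*}y(t_*)$. By analyticity, the traces of $P_sy(t_*)$ on $\Gamma$ agree for all $s>0$. Let $s\to\infty$ and use $m_1(\Omega_1)=m_2(\Omega_2)$.
\end{proof}

\subsection{One-sided linearization}
The next lemma describes the effect of one short pulse.

\begin{lemma}\label{lem:pulse}
Let $0\le t_-<t_0<T$ and $a_0\in L^\infty(\Omega)$. Let $y$ be the solution for an input $a$ that equals $-\infty$ for $t>t_-$. Let $y^\varepsilon$ be the solution when $a$ is replaced by $a_0$ on $[t_0,t_0+\varepsilon]$, and put $b=\Pi(a_0+Sy(t_0))$. Then, for each $t\in(t_0,T)$ and as $\varepsilon\downarrow0$,
\begin{align}
y^\varepsilon(t)&=y(t)+\varepsilon P_{t-t_0}b+o(\varepsilon)\quad\text{in }H,\label{eq:pulse1}\\
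Sy^\varepsilon(t)&=Sy(t)+\varepsilon Q_{t-t_0}b+o(\varepsilon)\quad\text{in }L^\infty(\Omega).\label{eq:pulse2}
\end{align}
\end{lemma}

\begin{proof}
Define $\tilde y=y$ for $t\le t_0$, and $\tilde y(t)=y(t)+\int_{t_0}^tP_{t-s}b\,ds$ for $t_0\le t\le t_0+\varepsilon$. On the latter interval $\tilde y'+S\tilde y=b$, so $\tilde y$ solves \eqref{eq:input} there with the input
\[
\tilde a(t)=a_0+Sy(t_0)-S\tilde y(t)=a_0+\big(Sy(t_0)-Sy(t)\big)-\big(b-P_{t-t_0}b\big).
\]
Since $Sy$ is continuous near $t_0$, we have $\|\tilde a(t)-a_0\|_H=o(1)$ uniformly on this interval. By \eqref{eq:stability}, $z=y^\varepsilon-\tilde y$ vanishes for $t\le t_0$ and satisfies $\int_{t_0}^{t_0+\varepsilon}\|z'\|_H^2\,dt=o(\varepsilon)$. The Cauchy--Schwarz inequality gives $\|z(t_0+\varepsilon)\|_H=o(\varepsilon)$. Hence
\[
y^\varepsilon(t_0+\varepsilon)-y(t_0+\varepsilon)=\varepsilon b+o(\varepsilon)\quad\text{in }H.
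\]
Applying $P_{t-t_0-\varepsilon}$ and $Q_{t-t_0-\varepsilon}$ proves the two formulas.
\end{proof}

\section{Inverse Problem for Measurable Media}\label{sec:measurable}

In this section we prove the following theorem, which needs no regularity assumption.

\begin{theorem}\label{thm:transfer}
Let $\fm_1,\fm_2$ share the patch $\Gamma$, and suppose that $\Lambda_{\fm_1}=\Lambda_{\fm_2}$. Then there are $\sigma$-algebras $\cF_i$ of measurable subsets of $\Omega_i$ and a unitary map
\[
J_0:L^2(\cF_1,m_1)\to L^2(\cF_2,m_2),
\]
induced by an isomorphism of measure algebras, with the following properties. Let $E_i$ be the conditional expectation onto $\cF_i$, and put $J=J_0E_1$, so that $J^*J=E_1$ and $JJ^*=E_2$.
\begin{enumerate}
\item $JP_t^1=P_t^2J$ for all $t>0$. Consequently, $J$ and $J^*$ preserve $H^1$, and $\cE_2(Jf,h)=\cE_1(f,J^*h)$.
\item $Jf=f$ and $J^*h=h$ on $\Gamma$, for all $f\in H^1(\Omega_1)$ and $h\in H^1(\Omega_2)$.
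\item $\lambda_i$ is $\cF_i$-measurable, $J\lambda_1=\lambda_2$, and $J\varphi_1=E_2\varphi_2$.
\end{enumerate}
\end{theorem}

\subsection{Determining sums over trees}
For $\psi\in C^\infty(\RR)$, set
\[
N_\psi(x,\xi)=\int_0^{\lambda(x)}\psi(\varphi(x)+\xi-\sigma)\,d\sigma .
\]
Then $\p_\xi N_\psi=N_{\psi'}$ and $N_{\mathbf 1}=\lambda$, where $\mathbf 1$ is the constant function. Since $\Pi(s)=\int_0^\lambda1_{\{\sigma<s\}}\,d\sigma$, we have
\begin{equation}\label{eq:average}
\int_\RR\Pi(\varphi+\xi-c)\,\psi'(c)\,dc=N_\psi(\cdot,\xi),\qquad\psi\in C_0^\infty(\RR).
\end{equation}

Fix times $0<t_1<\dots<t_k<T$ and functions $N_1,\dots,N_k$, each of the form $g(x)N_\psi(x,\xi-r(x))$ with $g,r$ bounded. A \emph{tree} on $\{j,\dots,k\}$ is a map $p$ assigning to each $i\in\{j,\dots,k-1\}$ a parent $p(i)\in\{i+1,\dots,k\}$. Let $d_l=\#p^{-1}(l)$. Given $X_j,\dots,X_k\in L^\infty(\Omega)$, define successively
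\[
b_l=\p_\xi^{d_l}N_l(\cdot,X_l)\prod_{i:\,p(i)=l}Q_{t_l-t_i}b_i,\qquad l=j,\dots,k,
\]
and sum over all trees on $\{j,\dots,k\}$:
\[
\Phi_j(X_j,\dots,X_k)=\sum_p\int_\Omega b_k\,dm .
\]
This is a smooth function on $L^\infty(\Omega)^{k-j+1}$. The vertex $j$ has no children, and summing over its parent gives
\begin{equation}\label{eq:recursion}
\Phi_j(X_j,\dots,X_k)=\sum_{l>j}D_{X_l}\Phi_{j+1}(X_{j+1},\dots,X_k)\big[Q_{t_l-t_j}N_j(\cdot,X_j)\big].
\end{equation}
We write $\cT(N_1,\dots,N_k)=\Phi_1(0,\dots,0)$. This depends multilinearly and continuously on finitely many $\xi$-derivatives of the $N_l$ at $\xi=0$.

\begin{lemma}\label{lem:base}
Let each $g_l$ be a finite product of elements of $\cR_\infty$, and let $\psi_l\in C^\infty(\RR)$. Then $\cT(g_1N_{\psi_1},\dots,g_kN_{\psi_k})$ agrees.
\end{lemma}

\begin{proof}
First let $r_l\in\cR_\infty$, $\psi_l\in C_0^\infty(\RR)$ and $N_l(x,\xi)=N_{\psi_l}(x,\xi-r_l(x))$. Choose $c_l\in\RR$ and durations $\varepsilon_l>0$ such that the intervals $[t_l,t_l+\varepsilon_l]\subset(0,T)$ are disjoint. Let $y^{(j)}$ be the solution for the input that equals $\varphi-r_l-c_l$ on $[t_l,t_l+\varepsilon_l]$ for $l\le j$, and equals $-\infty$ at all other times. In particular $y^{(0)}=0$. We claim that
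\begin{equation}\label{eq:claim}
\Phi_j\big(Sy^{(j-1)}(t_j),\dots,Sy^{(j-1)}(t_k)\big)\quad\text{agrees}
\end{equation}
for all choices of $c_l,\varepsilon_l$ with $l<j$. We argue by downward induction on $j$.

Fix $t_*\in(t_k,T)$. By Proposition \ref{prop:interior}, $\int y^{(k)}(t_*)\,dm$ agrees for all small $\varepsilon_k\ge0$. Taking the right derivative at $\varepsilon_k=0$ and using \eqref{eq:pulse1}, we see that
\[
\int_\Omega\Pi\big(\varphi-r_k-c_k+Sy^{(k-1)}(t_k)\big)\,dm
\]
agrees for every $c_k$. Integrating against $\psi_k'(c_k)$ and using \eqref{eq:average} gives \eqref{eq:claim} for $j=k$.

Suppose that \eqref{eq:claim} holds for $j+1$, and take the right derivative at $\varepsilon_j=0$. By \eqref{eq:pulse2},
\[
\sum_{l>j}D_{X_l}\Phi_{j+1}\Big[Q_{t_l-t_j}\Pi\big(\varphi-r_j-c_j+Sy^{(j-1)}(t_j)\big)\Big]
\]
agrees for every $c_j$, where the derivatives are evaluated at $X_l=Sy^{(j-1)}(t_l)$. Integrating against $\psi_j'(c_j)$ and using \eqref{eq:recursion} gives \eqref{eq:claim} for $j$.

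The case $j=1$ says that $\cT(N_1,\dots,N_k)$ agrees. It involves the $\psi_l$ only on a bounded interval, so it agrees for all $\psi_l\in C^\infty(\RR)$. Now replace $r_l$ by $-\sum_{\mu=1}^qs_\mu r_{l,\mu}$, with $r_{l,\mu}\in\cR_\infty$, and apply $\p_{s_1}\cdots\p_{s_q}$ at $s=0$. This replaces $N_l$ by $r_{l,1}\cdots r_{l,q}N_{\psi_l^{(q)}}$. Every smooth function is the $q$th derivative of a smooth function, and the lemma follows.
\end{proof}

We now enlarge the class of coefficients $g_l$. The \emph{words} are the bounded pairs obtained from $\cR_\infty$ by finitely many multiplications and operations
\[
h\mapsto Q_\tau(\lambda h),\qquad\tau>0.
\]
The \emph{complexity} of an expression for a word is the number of symbols $Q$ in it.

\begin{lemma}\label{lem:words}
The conclusion of Lemma \ref{lem:base} holds for arbitrary words $g_1,\dots,g_k$.
\end{lemma}

\begin{proof}
We use induction on the total complexity $q$ of $g_1,\dots,g_k$, simultaneously for all $k$, all times and all $\psi_l$. The case $q=0$ is Lemma \ref{lem:base}.

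Let $q\ge1$. Then some $g_j$ has a factor $Q_{\tau_0}(\lambda h)$. Removing this factor leaves words $\tilde g_1,\dots,\tilde g_k$, and the total complexity of $\tilde g_1,\dots,\tilde g_k,h$ is $q-1$. Fix the times, and put $t_0=0$. For $\tau>0$ and $\psi=(\psi_1,\dots,\psi_k)$, let $\Delta_l(\tau,\psi)$ be the difference between the values of
\[
\cT\big(\tilde g_1N_{\psi_1},\dots,Q_\tau(\lambda h)\tilde g_lN_{\psi_l},\dots,\tilde g_kN_{\psi_k}\big)
\]
in the two media. It suffices to show that every $\Delta_l$ vanishes identically.

Insert an additional vertex at a time $s\in(t_{l-1},t_l)$, carrying the function $hN_{\mathbf 1}=\lambda h$. This function does not depend on $\xi$, so a tree contributes only if the new vertex has no children. Its parent is some $i\ge l$, and its effect is to replace $\tilde g_iN_{\psi_i}$ by $Q_{t_i-s}(\lambda h)\tilde g_iN_{\psi_i'}$. The induction hypothesis, applied to these $k+1$ vertices, therefore gives
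\[
\sum_{i=l}^k\Delta_i\big(t_i-s,(\psi_1,\dots,\psi_i',\dots,\psi_k)\big)=0 .
\]
Suppose that $\Delta_i\equiv0$ for all $i>l$, which is vacuous for $l=k$. Then $\Delta_l(\tau,\psi)=0$ for $0<\tau<t_l-t_{l-1}$ and all $\psi$. Since $\Delta_l$ is analytic in $\tau>0$, it vanishes identically. Downward induction on $l$ completes the proof.
\end{proof}

\subsection{Determining the common quotient}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $\cA$ be the linear span of the words. It is a unital algebra of bounded pairs. Lemma \ref{lem:words} with $k=1$, applied to $\psi(s)=1$ and $\psi(s)=s$, shows that
\begin{equation}\label{eq:moments}
\int_\Omega g\lambda\,dm\quad\text{and}\quad\int_\Omega g\big(\lambda\varphi-\tfrac12\lambda^2\big)\,dm\quad\text{agree for all }g\in\cA.
\end{equation}
Let $\cF_i$ be the $\sigma$-algebra generated by the $i$th components of the elements of $\cA$. These components are dense in $L^2(\cF_i)$ by the monotone class theorem.

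Applying \eqref{eq:moments} to $g^2$, we see that the map from the first component of $g$ to the second is well defined and extends to a unitary map
\[
J_0:L^2(\cF_1,\lambda_1m_1)\to L^2(\cF_2,\lambda_2m_2).
\]
The identity $J_0(fh)=J_0f\,J_0h$ holds on the algebra. By density, in one factor at a time, it holds for all bounded $f,h$, and likewise for $J_0^{-1}$. Thus $J_0$ maps indicator functions bijectively onto indicator functions, and it is induced by an isomorphism of measure algebras.

For $g\in\cA$ and $\tau>0$, we have
\[
P_\tau(\lambda g)=\frac1{m(\Omega)}\int_\Omega\lambda g\,dm+\int_\tau^\infty Q_s(\lambda g)\,ds .
\]
The first term agrees, and $Q_s(\lambda g)\in\cA$. Hence the two components of $P_\tau(\lambda g)$ lie in $L^2(\cF_i)$, and $J_0$ maps the first to the second.

Taking $g=1$ and $\tau\to0$ shows that $\lambda_i$ is $\cF_i$-measurable and $J_0\lambda_1=\lambda_2$. It follows that $J_0$ is also unitary for the measures $m_i$, and that the components of $\lambda\cA$ are dense in $L^2(\cF_i)$. Therefore $P^i_\tau$ preserves $L^2(\cF_i)$, and $J_0P^1_\tau=P^2_\tau J_0$. Being self-adjoint, $P^i_\tau$ commutes with $E_i$. This proves (1). The second integral in \eqref{eq:moments} now gives $J\varphi_1=E_2\varphi_2$, which completes (3).

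Since $\cR_\infty\subset\cA$ is dense in $\cR$, we have $J^*V_2^F(t)=V_1^F(t)$. By \eqref{eq:duality}, this means that $P_s^2Jf=P_s^1f$ on $\Gamma$ for $s>0$. For $f\in H^1(\Omega_1)$ we let $s\to0$ and obtain $Jf=f$ on $\Gamma$. The same argument applies to $J^*$, and (2) follows.
\end{proof}

\subsection{Determining measurable scalar conductivities}
We write
\[
\langle\nabla f,\nabla h\rangle_i=\rho_i^{-1}A_i\nabla f\cdot\nabla h,\qquad|\nabla f|_i=\langle\nabla f,\nabla f\rangle_i^{1/2}.
\]
The operators $J$ and $J^*$ preserve positivity, constants and integrals, and they extend to $L^1$.

\begin{lemma}\label{lem:gradient}
For $f\in H^1(\Omega_1)\cap L^\infty(\Omega_1)$, we have $|\nabla Jf|_2\le J|\nabla f|_1$ a.e. If $f$ is $\cF_1$-measurable, then $|\nabla Jf|_2^2=J(|\nabla f|_1^2)$. The same statements hold for $J^*$, with the media interchanged.
\end{lemma}

\begin{proof}
All functions below belong to $H^1\cap L^\infty$. Let $G$ be $\cF_2$-measurable and put $G'=J^*G$, so that $JG'=G$. For any $h$ on $\Omega_2$, the product rule gives
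\[
2\int_{\Omega_2}h\langle\nabla Jf,\nabla G\rangle_2\,dm_2=\cE_2(G,hJf)+\cE_2(Jf,hG)-\cE_2(h,GJf).
\]
The properties of conditional expectations give
\[
J^*(hJf)=E_1(fJ^*h),\qquad J^*(hG)=G'J^*h,\qquad GJf=J(G'f).
\]
By Theorem \ref{thm:transfer}(1) and $E_1G'=G'$, the right-hand side above therefore equals
\[
\cE_1(G',fJ^*h)+\cE_1(f,G'J^*h)-\cE_1(J^*h,G'f)=2\int_{\Omega_1}J^*h\,\langle\nabla f,\nabla G'\rangle_1\,dm_1 .
\]
Thus $\langle\nabla Jf,\nabla G\rangle_2=J\langle\nabla f,\nabla G'\rangle_1$. The choice $f=G'$ gives the stated equality.

Interchanging the media gives $|\nabla G'|_1^2=J^*(|\nabla G|_2^2)$. Hence $|\nabla G'|_1$ is $\cF_1$-measurable, and $J_0$ maps it to $|\nabla G|_2$. Taking $G=Jf$, we conclude that
\[
|\nabla Jf|_2^2\le J\big(|\nabla f|_1|\nabla G'|_1\big)=|\nabla Jf|_2\,J|\nabla f|_1 . \qedhere
\]
\end{proof}

In particular, $J$, $J^*$ and $E_i$ preserve Lipschitz functions. We always use the representatives that are continuous up to the boundary. Let $\iota(x)=x$, and let operators act on $\iota$ componentwise.

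\begin{proof}[Proof of Theorem \ref{thm:scalar}]
For $\alpha>1$, set $p=2\alpha/(\alpha-1)$. Then $|\nabla f|_i^p\,dm_i=|\nabla f|^p\,dx$. By Lemma \ref{lem:gradient} and Jensen's inequality, each coordinate function $x_k$ satisfies
\[
\int_\Omega|\nabla Jx_k|^p\,dx\le\int_\Omega J\big(|\nabla x_k|_1^p\big)\,dm_2=\int_\Omega|\nabla x_k|^p\,dx .
\]
For $\alpha=1$, the lemma gives $|\nabla Jx_k|\le1$, so the first integral is at most the last with $p=2$.

Now $Jx_k=x_k$ on $\p\Omega$, and $x_k$ is the unique minimizer of the $p$-energy with these boundary values. Hence $J\iota=\iota$, and likewise $J^*\iota=\iota$. It follows that $\iota$ is $\cF_i$-measurable, so $E_i=I$. Since $J=J_0$ is multiplicative, it fixes all polynomials. Therefore $m_1=m_2$ and $J=I$. This gives $\gamma_1=\gamma_2$, and Theorem \ref{thm:transfer}(3) gives the rest.
\end{proof}

\section{Inverse Stefan Problem}\label{sec:rigidity}

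To prove Theorem \ref{thm:main}, we must show that $E_1$ and $E_2$ are the identity.

\subsection{Fibres of the quotient}
It is convenient to replace $\Gamma$ by an open set. Near a point of $\Gamma$, in suitable coordinates, both domains are the subgraph $\{x_n<\omega(x')\}$ of a Lipschitz function. Let $\beta\ge0$ be a small Lipschitz function that is positive exactly on a small ball. Replacing $\omega$ by $\omega+\beta$ gives Lipschitz domains $\tO_i\supset\Omega_i$. Both contain the connected open set
\[
D=\{\omega(x')<x_n<\omega(x')+\beta(x')\}.
\]
On $D$ we put $A_i=I$, $\rho_i=1$ and $E_if=f$.

Fix one of the media and drop its index. The extended operator $E$ is still a conditional expectation. By Theorem \ref{thm:transfer}(2), $Ef=f$ on $\Gamma$, so $E$ preserves Lipschitz functions on $\tO$. For such functions, Theorem \ref{thm:transfer}(1) and Lemma \ref{lem:gradient} give
\begin{equation}\label{eq:E}
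\cE(Ef,h)=\cE(f,Eh),\qquad|\nabla Ef|\le L\,E|\nabla f|,\qquad L=C_0^2,
\end{equation}
where $\cE$ is now integrated over $\tO$.

For each $x$ in the closure of $\tO$, the functional $f\mapsto Ef(x)$ is positive and unital. It is therefore given by a probability measure $\kappa_x$ on this closure. We call $[x]=\supp\kappa_x$ the \emph{fibre} of $x$.

\begin{lemma}\label{lem:fibres}
The map $x\mapsto[x]$ is continuous in the Hausdorff distance, and $L$-Lipschitz on every ball contained in $\tO$. Moreover, $x\in[x]$, and $\kappa_{x'}=\kappa_x$ whenever $x'\in[x]$.
\end{lemma}

\begin{proof}
We pass from the gradient estimate to an estimate on supports, in the spirit of \cite{Kuwada}. For $x_0\in\RR^n$ and $k>0$, let $f(x)=e^{-k|x-x_0|}$. Then $|\nabla Ef|\le Lk\,Ef$ by \eqref{eq:E}, so the gradient of $-k^{-1}\log Ef$ is bounded by $L$. As $k\to\infty$, this function converges pointwise to $x\mapsto\dist(x_0,[x])$. The limit is therefore $L$-Lipschitz on balls in $\tO$, and Lipschitz on the closure of $\tO$ uniformly in $x_0$. This proves the first claim.

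Suppose that $x\notin[x]$. By continuity, there is a ball $B'$ centred at $x$ that is disjoint from $[x']$ for all $x'\in B'$. Take a Lipschitz function $f\ge0$ supported in $B'$ with $f(x)>0$. Then $f\,Ef=0$, which contradicts
\[
\int f\,Ef\,dm=\int(Ef)^2\,dm>0.
\]

Finally, let $f$ be Lipschitz and $G=Ef$. Then $EG=G$ and $E(G^2)=G^2$ everywhere, so $\int(G-G(x))^2\,d\kappa_x=0$. Hence $Ef(x')=Ef(x)$ for all $x'\in[x]$.
\end{proof}

The fibres thus form a partition. Define
\[
\delta(x)=\max_{x'\in[x]}|x'-x|,\qquad Z=\{\delta=0\},\qquad v=\iota-E\iota .
\]
The function $\delta$ is continuous, and $Z$ is a closed set containing $D$ on which $Ef=f$ for every Lipschitz $f$. On balls in $\tO$, the function $\delta$ and the components of $v$ are $(L+1)$-Lipschitz. Since $E\iota$ is constant on each fibre,
\begin{equation}\label{eq:v}
|v|\le\delta,\qquad v(x')-v(x)=x'-x\quad\text{for }x'\in[x].
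\end{equation}

\subsection{Determining the first medium}
Let $\cV(\varepsilon,R)$ be the set of maps $V:B(0,R)\to\RR^n$ whose components $V_k$ are $(L+1)$-Lipschitz and satisfy
\[
\Big|\int A_0\nabla V_k\cdot\nabla\eta\,dy\Big|\le\varepsilon\int|\nabla\eta|\,dy,\qquad\eta\in C_0^\infty(B(0,R)),
\]
for some constant symmetric matrix with $C_0^{-1}I\le A_0\le C_0I$.

\begin{lemma}\label{lem:compact}
\begin{enumerate}
\item There are $R\ge2$ and $\varepsilon_1>0$ such that every $V\in\cV(\varepsilon_1,R)$ with $|V|\le2$ satisfies $|V(y)-V(0)|<1$ for $|y|\le1$.
\item For each $\theta>0$ there is $\varepsilon_2>0$ such that every $V\in\cV(\varepsilon_2,2)$ that vanishes on a ball of radius $1/4$ contained in $B(0,1)$ satisfies $|V(y)|\le\theta$ for $|y|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\varepsilon\to0$, and with $R\to\infty$ in case (1). A subsequence converges locally uniformly to a solution of an elliptic equation $\operatorname{div}(A_0\nabla V_k)=0$ with constant coefficients. In case (1) the limit is bounded on $\RR^n$, hence constant. In case (2) it is analytic and vanishes on a ball, hence zero. Both conclusions contradict the choice of the sequence.
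\end{proof}

\begin{lemma}\label{lem:local}
There is $\varepsilon_0=\varepsilon_0(n,C_0)>0$ with the following property. Let $z\in\tO$, and suppose that
\begin{enumerate}
\item for all small $r$, the set $Z\cap B(z,r)$ contains a ball of radius $r/4$;
\item for some $r_0>0$, the essential oscillation of $A$ on $B(z,r_0)\setminus Z$ is at most $3\varepsilon_0$.
\end{enumerate}
Then $z$ is an interior point of $Z$.
\end{lemma}

\begin{proof}
By (1) we have $z\in Z$, so $\delta(x)\le(L+1)|x-z|$ near $z$. We may assume that $\overline{B(z,r_0)}\subset\tO$. Choose a constant matrix $A_0$, with the same bounds as $A$, such that $|A-A_0|\le3\varepsilon_0$ a.e.\ in $B(z,r_0)\setminus Z$.

Put $r_1=r_0/(L+2)$, let $\eta\in C_0^\infty(B(z,r_1))$, and set $\zeta=\eta-E\eta$. If $E\eta(x)\ne0$, then $x$ lies in the fibre of a point of $\supp\eta$. Thus $\zeta$ has compact support in $B(z,r_0)$, and $\int A_0\nabla x_k\cdot\nabla\zeta\,dx=0$. By \eqref{eq:E} we have $\cE(v_k,\eta)=\cE(x_k,\zeta)$, and consequently
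\[
\int A_0\nabla v_k\cdot\nabla\eta\,dx=\int(A_0-A)\nabla v_k\cdot\nabla\eta\,dx+\int(A-A_0)\nabla x_k\cdot\nabla\zeta\,dx .
\]
Both $v_k$ and $\zeta$ vanish on $Z$, so their gradients vanish a.e.\ there. Also $\int|\nabla\zeta|\,dx\le C\int|\nabla\eta|\,dx$, by \eqref{eq:E} and the fact that $E$ preserves integrals with respect to $m$. The right-hand side is therefore at most $C_1\varepsilon_0\int|\nabla\eta|\,dx$ in absolute value, where $C_1=C_1(n,C_0)$. By scaling, for any $R'>0$,
\begin{equation}\label{eq:rescale}
v_{x,s}(y):=s^{-1}v(x+sy)\in\cV(C_1\varepsilon_0,R')\quad\text{if }B(x,sR')\subset B(z,r_1).
\end{equation}
Take $R,\varepsilon_1$ from Lemma \ref{lem:compact}(1), and take $\varepsilon_2$ from Lemma \ref{lem:compact}(2) for $\theta=1/(4R(L+3))$. We choose $\varepsilon_0=\min\{\varepsilon_1,\varepsilon_2\}/C_1$.

Applying Lemma \ref{lem:compact}(2) to $v_{z,r}$ for all small $r$ gives $|v(x)|\le\theta|x-z|$ near $z$. If $x'\in[x]$, then $|x'-z|\le(L+2)|x-z|$, and $|x'-x|\le|v(x)|+|v(x')|$ by \eqref{eq:v}. Hence, for some $r_2\in(0,r_1)$,
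\begin{equation}\label{eq:small}
\delta(x)\le\frac{|x-z|}{4R}\qquad\text{on }\overline{B(z,r_2)} .
\end{equation}

Suppose that $\delta(x_0)>0$ for some $x_0\in B(z,r_2/4)$. Let $x_*$ maximize $\delta(x)-|x-x_0|/R$ over $\overline{B(z,r_2)}$, and put $s=\delta(x_*)$. Then $s\ge\delta(x_0)>0$, and \eqref{eq:small} gives
\[
|x_*-x_0|\le Rs\le r_2/4.
\]
Therefore $B(x_*,Rs)\subset B(z,r_2)$. On this ball, maximality gives $\delta(x)\le s+|x-x_*|/R\le2s$. By \eqref{eq:v} and \eqref{eq:rescale}, the map $V=v_{x_*,s}$ satisfies the hypotheses of Lemma \ref{lem:compact}(1).

On the other hand, there is $x'\in[x_*]$ with $|x'-x_*|=s$. For $y=(x'-x_*)/s$, formula \eqref{eq:v} gives $|V(y)-V(0)|=|y|=1$. This contradiction shows that $B(z,r_2/4)\subset Z$.
\end{proof}

\begin{proposition}\label{prop:first}
Under the hypotheses of Theorem \ref{thm:main}, with $\varepsilon_0$ from Lemma \ref{lem:local}, we have $E_1=I$.
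\end{proposition}

\begin{proof}
By a \emph{cell} we mean either $D$ or one of the subdomains on which $A^c$ is uniformly continuous. Let $Z^\circ$ be the interior of $Z$.

We first show that a cell meeting $Z^\circ$ is contained in $Z^\circ$. If not, then since the cell is connected, there is a ball in $Z^\circ$ whose boundary contains a point $z$ of the cell with $z\notin Z^\circ$. Both hypotheses of Lemma \ref{lem:local} hold at $z$, which is a contradiction.

Let $K$ be the union of the closures of the cells contained in $Z$. It contains $D$. Suppose that some cell is not contained in $Z$. Then $\p K\cap\tO$ disconnects $\tO$, so it has positive $(n-1)$-dimensional Hausdorff measure. Inside $\tO$ the cells have Lipschitz boundaries. By Rademacher's theorem, we can choose $z\in\p K\cap\tO$ such that every cell whose closure contains $z$ has a tangent plane there.

Each of these cells has density $1/2$ at $z$. There are thus exactly two of them, one contained in $Z$ and one not. The first gives hypothesis (1) of Lemma \ref{lem:local}. Near $z$, the complement of $Z$ lies in the closure of the second, which gives hypothesis (2). Hence $z\in Z^\circ$, and the second cell meets $Z^\circ$. This contradicts the preceding paragraph.

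All cells therefore lie in $Z$. Thus $E_1f=f$ for every Lipschitz $f$, and $E_1=I$.
\end{proof}

\subsection{Determining the change of variables}
We use the following theorem of \v Cernavski\u{\i} \cite{Cernavskii}; see also \cite{Vaisala} and \cite[Section 1]{DH}. \emph{Let $f:X\to Y$ be a continuous, open and closed map with finite fibres between connected topological $n$-manifolds without boundary. Then $x\mapsto\#f^{-1}(f(x))$ is bounded, and it attains its maximum on a dense subset of $X$.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:first}, $J=J_0$ is multiplicative on all bounded functions. Put $\pi=J\iota$. This is a Lipschitz map on $\overline\Omega_2$, and it is the identity on $\Gamma$. For polynomials $f$ we have $Jf=f\circ\pi$. Integrating, we obtain $\pi_*m_2=m_1$. Hence $\pi(\overline\Omega_2)=\overline\Omega_1$, and $Jf=f\circ\pi$ for all $f\in H_1$.

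For Lipschitz $h$ we have $E_2h=(J^*h)\circ\pi$, so the measure $\kappa_x$ of the second medium depends only on $\pi(x)$. Conversely, $\pi=E_2\pi$ is constant on each fibre $[x]$. Thus $\pi^{-1}(\pi(x))=[x]$.

These fibres are finite. Indeed, suppose that $[x]$ contains $k$ distinct points. For small $r$, the balls of radius $r$ around them are disjoint, and each has $m_2$-measure at least $cr^n$. All of them are mapped into $B(\pi(x),Cr)$. Since $\pi_*m_2=m_1$, we get $k\,cr^n\le C'r^n$, which bounds $k$.

Extend $\pi$ by the identity on $\overline D$, so that it maps the closure of $\tO_2$ onto the closure of $\tO_1$. This map is open. To see this, let $y_N\to\pi(x)$ and choose $x_N\in\pi^{-1}(y_N)$. Along a subsequence, $x_N$ converges to a point of $[x]$. By Lemma \ref{lem:fibres}, the fibres $[x_N]=\pi^{-1}(y_N)$ converge to $[x]$, so they contain points converging to $x$.

Let $M$ be the double of the closure of $\tO_2$ along its boundary, which is a compact topological manifold without boundary. Let $f$ be the folding map on $M$ followed by $\pi$. It is continuous and open, and has finite fibres. For each component $X$ of $f^{-1}(\tO_1)$, the map $f:X\to\tO_1$ is open and proper, hence closed and onto.

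The set $f^{-1}(D)$ consists of the two copies of $D$, each mapped bijectively onto $D$. Since $f$ maps $X$ onto $\tO_1$, the component $X$ contains one or both of these copies. By \v Cernavski\u{\i}'s theorem, the maximal multiplicity of $f|_X$ is attained over $D$, so it equals the number of copies contained in $X$. Summing over the components, every point of $\tO_1$ has at most two preimages in $M$.

A point $x\in\tO_2$ already has two copies in $M$. Hence $[x]=\{x\}$ whenever $x\in\tO_2$ and $\pi(x)\in\tO_1$. Such points are dense, because $\pi_*m_2=m_1$ and $\p\Omega_1$ has measure zero. By continuity $\delta\equiv0$, that is, $E_2=I$.

The Lipschitz map $J^*\iota$ now satisfies $(J^*\iota)\circ\pi=E_2\iota=\iota$. Thus $\pi:\overline\Omega_2\to\overline\Omega_1$ is a bi-Lipschitz bijection. From $\pi_*m_2=m_1$ we obtain $\rho_2=|\det D\pi|\,\rho_1\circ\pi$. The equality in Lemma \ref{lem:gradient}, applied to linear functions, gives
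\[
\rho_2^{-1}D\pi\,A_2\,D\pi^T=(\rho_1^{-1}A_1)\circ\pi .
\]
Finally, $\lambda_2=\lambda_1\circ\pi$ and $\varphi_2=\varphi_1\circ\pi$ by Theorem \ref{thm:transfer}(3). Together these identities are \eqref{eq:gauge}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
The extended map $\pi:\tO_2\to\tO_1$ is a bi-Lipschitz homeomorphism. By \eqref{eq:gauge}, its differential is conformal a.e., so $\pi$ is $1$-quasiconformal. It is therefore the restriction of a M\"obius transformation if $n\ge3$ \cite{Gehring}, and holomorphic or antiholomorphic if $n=2$. In either case it is real analytic. Since it is the identity on $D$, it is the identity everywhere, and \eqref{eq:gauge} gives $\fm_1=\fm_2$.
\end{proof}

\end{document}
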